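\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amsthm}

\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\df}{d}
\DeclareMathOperator{\M}{M}
\newcommand{\G}{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}

\title{Graphs whose connected sets have maximum mean order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balodis, Kroeker, Mol and Oellermann conjectured that, for $n\geq 5$, every block graph of order $n$ whose connected induced subgraphs have maximum mean order is a caterpillar. We prove this conjecture by means of an exchange lemma. We also show that it cannot be extended: as soon as a single non-complete block is permitted, caterpillars are not optimal for large $n$. For every class of graphs that is defined by a list of permitted blocks, the maximum is $n-(c+o(1))\log_2 n$ for a constant $c$ that we characterise, and $c=2$ precisely if all permitted blocks are complete. For the class of all connected graphs, $0.53<c<1.63$. In each of these classes, an optimal graph has an induced path that covers all but $n^{2/3+o(1)}$ vertices.
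\end{abstract}

\maketitle

\section{Introduction}

A non-empty set of vertices is called \emph{connected} if it induces a connected subgraph. If the vertices of a network fail independently with probability $1/2$, then the connected sets are the outcomes in which the survivors can still communicate, and one may ask how many vertices survive in such an outcome on average. For a graph $G$, this average is
\[
\mu(G)=\frac{\Phi_G'(1)}{\Phi_G(1)},\qquad\text{where}\qquad \Phi_G(x)=\sum_{S\text{ connected}}x^{|S|}.
\]
For trees, $\mu$ is the mean subtree order introduced by Jamison \cite{Jamison}. Kroeker, Mol and Oellermann \cite{KMO} extended it to arbitrary graphs. Throughout, graphs are finite, simple and connected, and logarithms are to base $2$. A graph is \emph{optimal} in a class if it maximises $\mu$ among the members of the class that have the same order.

The minimum of $\mu$ is attained by the path. This was shown in \cite{Jamison} for trees, in \cite{BKMO} for \emph{block graphs} (graphs all of whose blocks are complete), and in \cite{Has1,Vince} in general. The maximum has proved more difficult, and the following is known about it.
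\begin{itemize}
\item Jamison conjectured that optimal trees are \emph{caterpillars}, i.e., trees in which no vertex has three neighbours that are not leaves. Mol and Oellermann \cite{MO} verified this up to order $24$, and they proved that optimal trees of order $n$ have $O(\log n)$ leaves. Cambie, Wagner and Wang \cite{CWW} showed that their mean subtree order is $n-2\log n+O(1)$ and that their diameter is close to $n$. A proof of Jamison's conjecture has recently been announced in \cite{Jiang}.
\item Balodis, Kroeker, Mol and Oellermann \cite[Conjecture 6.1]{BKMO} proposed the stronger statement that every optimal block graph of order $n\geq 5$ is a caterpillar. They confirmed it for $5\leq n\leq 11$. Complete graphs are optimal for $n=3$ and $n=4$.
\item For arbitrary graphs, Haslegrave \cite{Has2} proved that the ratio of $\mu$ to the order can only tend to $1$ if the proportion of vertices of degree $2$ does. We are not aware of a result that determines how close $\mu$ can be to the order.
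\end{itemize}

This raises the question of how far beyond trees the optimality of caterpillars extends, and of what happens when it ends. We study it for all \emph{block-stable} classes. Such a class consists of the graphs whose blocks belong to a prescribed family, which we always assume to contain $K_2$. Trees, block graphs, chordal graphs, planar graphs and all connected graphs are examples.

Our starting point is the method of Andriantiana, Razanajatovo Misanantenaina and Wagner \cite{ARW} for trees with a given degree sequence, which has its origins in \cite{HW}. One redistributes the branches at two vertices, expresses the effect by a recursively defined quantity of the branches, and then identifies the trees that no such exchange can improve. Among other things, this method maximises the number of subtrees. Here we apply it to a quotient, and we allow the degrees to change.

Some notation is required. For a rooted graph $A$, let $p_A(x)=\sum_S x^{|S|-1}$, where the sum is over the connected sets that contain the root, and put
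\[
\gamma(A)=p_A(1),\qquad \m(A)=\frac{p_A'(1)}{p_A(1)},\qquad \df(A)=|A|-1-\m(A),
\]
where $|A|$ is the order of $A$. So $\gamma(A)$ counts these sets, and $\df(A)$ is the mean number of vertices that they miss. The product $AB$ of two rooted graphs is formed by identifying their roots. If $v$ and $w$ are distinct vertices of a graph $H$, then $AvHwB$ denotes the graph in which the root of $A$ is identified with $v$ and the root of $B$ with $w$. We call $(H,v,w)$ \emph{balanced}, with polynomial $\alpha$, if the connected sets of $H$ that contain $v$ but not $w$ have the same generating polynomial $\alpha(x)$ as those that contain $w$ but not $v$.

\begin{defn}\label{def:ex}
A graph $G$ is \emph{exchange-extremal} if, for every decomposition
\[
G=(A_1A_2)vHw(B_1B_2)
\]
in which $(H,v,w)$ is balanced with polynomial $\alpha$, the polynomial
\begin{equation}\label{eq:Q}
Q=\alpha\,(p_{A_1}-p_{B_1})(p_{A_2}-p_{B_2})
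\end{equation}
satisfies $Q'(1)\geq\mu(G)Q(1)$.
\end{defn}

We will see that optimal graphs are exchange-extremal. Our results can be summarised as follows.

\begin{thm*}
Let $\G$ be a block-stable class, and set
\begin{equation}\label{eq:c}
c(\G)=4\inf_A\frac{\df(A)}{\log\gamma(A)},
\end{equation}
where $A$ ranges over the rooted graphs of $\G$ with at least two vertices. Let $G$ be an optimal graph of order $n$ in $\G$.
\begin{itemize}
\item If $\G$ only contains block graphs, then $c(\G)=2$, and $G$ is a caterpillar for all $n\geq5$.
\item Otherwise, $0.53<c(\G)<2$, and $G$ is not a block graph if $n$ is sufficiently large.
\item In both cases, $\mu(G)=n-(c(\G)+o(1))\log n$, and $G$ has an induced path that contains all but at most $n^{2/3+o(1)}$ of its vertices.
\end{itemize}
\end{thm*}

The first part settles the conjecture of \cite{BKMO}. It contains Jamison's conjecture, for which we claim no priority. In order not to depend on the announcement in \cite{Jiang}, we give a complete proof of that special case which can be checked by hand. Its overall plan, namely to show that a smallest branch is a broom and then to remove the broom, agrees with the one described there. The new results are those on graphs with cycles. We do not determine the numerical value of $c(\G)$ when non-complete blocks are permitted.

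Section~\ref{sec:ex} contains the recurrences and the exchange lemma. Block graphs are the subject of Section~\ref{sec:block}. General block-stable classes are treated in Section~\ref{sec:gen}, which ends with applications to particular classes.

A few more terms will be used. We write $G_v$ for the graph $G$ rooted at $v$, and $\bullet$ for the \emph{trivial} rooted graph with one vertex. The rooted graph $A^+$ is obtained from $A$ by adding a new root adjacent to the old one, and $A^{+r}$ is the result of $r$ such steps. We set $E=\bullet^+$, so that $E^j$ is a star with $j$ leaves, rooted at its centre. A rooted tree of the form $A^+$ is a \emph{branch}. If $T$ is a tree, then $T_v$ is a product of branches, one for each neighbour of $v$, which we call the branches at $v$. A branch $(E^j)^{+R}$ with $j,R\geq1$ is a \emph{broom}, and $C=(E^2)^+$ is the \emph{cherry}. Finally, $\M(Q)=Q'(1)/Q(1)$ for a polynomial $Q$ with $Q(1)\neq0$. Note that $\M(Q_1Q_2)=\M(Q_1)+\M(Q_2)$.

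\section{Recurrences and exchanges}\label{sec:ex}

\subsection{The index of a rooted graph}

The \emph{index} of a non-trivial rooted graph $A$ is
\[
\sigma(A)=\frac{\m(A)}{\gamma(A)-1}>0.
\]
It takes the place of the branch invariant of \cite{ARW}. For trees, this quantity and the bound $\sigma\leq1/2$ below are familiar from work on local means, see \cite{WW,Wang}. We have $\M(p_A-1)=\m(A)+\sigma(A)$. Since $p_{AB}=p_Ap_B$ and $p_{A^+}=1+xp_A$, we also have
\begin{gather}
\gamma(AB)=\gamma(A)\gamma(B),\qquad \m(AB)=\m(A)+\m(B),\qquad \df(AB)=\df(A)+\df(B),\label{eq:prod}\\
\gamma(A^+)=\gamma(A)+1,\qquad \sigma(A^+)=\frac{\m(A)+1}{\gamma(A)+1},\qquad \m(A^+)+\sigma(A^+)=\m(A)+1.\label{eq:plus}
\end{gather}

\begin{lem}\label{lem:basic}
Every rooted block graph $A$ satisfies
\[
\frac{|A|-1}2\leq\m(A)\leq\frac{\gamma(A)-1}2\qquad\text{and}\qquad \df(A)\geq\frac12\log\gamma(A).
\]
If $A$ is non-trivial, then $\sigma(AB)\leq\sigma(A)\leq1/2$ for every rooted block graph $B$.
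\end{lem}

\begin{proof}
In a block graph, the shortest path from a vertex to the root is unique, and its inner vertices separate its ends. Hence a set that contains the root is connected in $A$ if and only if it is connected in the tree formed by these paths. So we may assume that $A$ is a tree.

The three displayed inequalities hold for $\bullet$, and they are preserved under products by \eqref{eq:prod}. Suppose that they hold for $X$. Then \eqref{eq:plus} gives $\sigma(X^+)\leq1/2$, and thus $\m(X^+)\geq\m(X)+1/2$. This yields both bounds on $\m(X^+)$. Moreover, $\df(X^+)=\df(X)+\sigma(X^+)$, so it remains to show that $\sigma(X^+)\geq\frac12\log(1+1/\gamma(X))$. Equality holds for $X=\bullet$. Otherwise $\m(X)\geq1/2$ and $\gamma(X)\geq2$, so $\sigma(X^+)\geq1/\gamma(X)$, which suffices.

Finally, for non-trivial $B$ the inequality $\sigma(AB)\leq\sigma(A)$ is equivalent to $\sigma(B)\leq\m(A)+\sigma(A)$, and we know that $\sigma(B)\leq1/2\leq\m(A)$.
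\end{proof}

\subsection{The exchange lemma}

Let $G$ be optimal in some class, let $G'$ be a graph of the same order in that class, and let $Q=\Phi_G-\Phi_{G'}$. The inequality $\mu(G')\leq\mu(G)$ can be rewritten as $Q'(1)\geq\mu(G)Q(1)$, and the latter implies
\begin{equation}\label{eq:sign}
\M(Q)\geq\mu(G)\ \text{ if }Q(1)>0,\qquad \M(Q)\leq\mu(G)\ \text{ if }Q(1)<0.
\end{equation}
The next proof uses the same classification of connected sets as the treatment of the number of subtrees in \cite{ARW}.

\begin{lem}\label{lem:exchange}
Every optimal graph in a block-stable class is exchange-extremal.
\end{lem}

\begin{proof}
Decompose $G$ as in Definition~\ref{def:ex}, and let $G'=(A_1B_2)vHw(B_1A_2)$. The two graphs have the same blocks, so $G'$ belongs to the class. They have the same connected sets that avoid both $v$ and $w$. The sets that contain both vertices have the same generating polynomial in $G$ and $G'$, since it is $p_{A_1}p_{A_2}p_{B_1}p_{B_2}$ times a polynomial that only depends on $H$. The sets that contain exactly one of $v$ and $w$ contribute $\alpha(p_{A_1}p_{A_2}+p_{B_1}p_{B_2})$ to $\Phi_G$ and $\alpha(p_{A_1}p_{B_2}+p_{B_1}p_{A_2})$ to $\Phi_{G'}$. So $\Phi_G-\Phi_{G'}$ is the polynomial \eqref{eq:Q}.
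\end{proof}

Two kinds of balanced triples will be needed. A path with $R$ edges is balanced with respect to its ends, with $\alpha=x+\dots+x^R$. Secondly, $(H,v,w)$ is balanced if $v$ and $w$ are adjacent and have the same neighbours otherwise.

\section{Complete blocks}\label{sec:block}

\subsection{Special case: trees}

In this subsection, $T$ is an exchange-extremal tree and $\mu=\mu(T)$. For a vertex $v$, we set
\[
\kappa(v)=1+\m(T_v)-\mu.
\]
Jamison \cite{Jamison} proved that the mean order of the subtrees containing a given vertex is never less than the mean order of all subtrees. That is, $\kappa(v)\geq0$. If $y$ is a positive integer and $\gamma(A)>2^y$, then we put
\[
t_y(A)=\frac{2^y(\m(A)-y/2)}{\gamma(A)-2^y},\qquad\text{so that}\qquad \M\big(p_A-(1+x)^y\big)=\m(A)+t_y(A).
\]
We first record what an exchange along a single edge yields.

\begin{lem}\label{lem:edge}
Suppose that $T_v=DWZ$, where $D$ is a branch and $Z$ is non-trivial. Then
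\begin{equation}\label{eq:edge}
(\gamma(W)+1)\m(D)\leq(\m(W)+1)(\gamma(D)-1)+(\kappa(v)+\sigma(Z))(\gamma(W)-\gamma(D)+1).
\end{equation}
In particular, if $W=\bullet$ and $D\neq E$, then
\begin{equation}\label{eq:kel}
\kappa(v)+\sigma(Z)+t_1(D)\leq1.
\end{equation}
\end{lem}

\begin{proof}
Write $D=X^+$, and let $H$ be the edge between $v$ and the root of $X$. Choosing $(A_1,A_2,B_1,B_2)=(W,Z,X,\bullet)$ gives $Q=x(p_W-p_X)(p_Z-1)$. After division by $\gamma(Z)-1$, the inequality $Q'(1)\geq\mu Q(1)$ reads
\[
(1+\m(Z)+\sigma(Z)-\mu)(\gamma(W)-\gamma(X))+\gamma(W)\m(W)-\gamma(X)\m(X)\geq0.
\]
Now substitute $1+\m(Z)-\mu=\kappa(v)-\m(D)-\m(W)$, $\gamma(X)=\gamma(D)-1$ and $\gamma(X)\m(X)=\gamma(D)\m(D)-\gamma(X)$ to obtain \eqref{eq:edge}. For $W=\bullet$, we have $\gamma(W)=1$ and $\m(W)=0$, and division by $\gamma(D)-2$ gives \eqref{eq:kel}.
\end{proof}

This improves the upper bound of Lemma~\ref{lem:basic} for the branches of $T$.

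\begin{lem}\label{lem:third}
Let $v$ be a vertex of $T$ that is not a leaf, let $A$ be a product of one or more of the branches at $v$, and let $\theta=\max\{1/4,(1-\kappa(v))/3\}$.
\begin{itemize}
\item[i)] We have $\m(A)\leq\gamma(A)/3$. If $A\notin\{E,C\}$, then $\m(A)-1\leq\theta(\gamma(A)-3)$.
\item[ii)] If $A$ is a branch and $\gamma(A)\leq10$, then $A$ is one of $E$, $C$, $(E^3)^+$ and $(E^3)^{+2}$. The values of $\gamma$ for these branches are $2,5,9,10$, and those of $\m$ are $\frac12,\frac85,\frac{20}9,\frac{29}{10}$.
\end{itemize}
\end{lem}

\begin{proof}
As $t_1(E^+)=1$, inequality \eqref{eq:kel} shows that $E^+$ is not a branch at any vertex other than a leaf. The same then holds for $E^{+2}$. These are the only branches with $\gamma=3$ and $\gamma=4$.

We prove i) by induction on $|A|$, for all $v$ simultaneously. The first bound holds for $E$ and $C$. In all other cases it follows from the second, since $\theta\leq1/3$.

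Suppose that $A=A'A''$ with non-trivial factors. We claim that
\begin{equation}\label{eq:sixth}
\m(A)\leq\frac{\gamma(A)}6+\frac12,
\end{equation}
which implies the second bound. If one factor is $E$, this is immediate from the induction hypothesis for the other. Otherwise $(\gamma(A')-2)(\gamma(A'')-2)\geq1$, which is equivalent to $(\gamma(A')+\gamma(A''))/3\leq\gamma(A)/6+1/2$.

Next, let $A=X^+$, where $X$ is a product of at least two branches, and put $a=\gamma(X)$. If $a\leq8$, then $X$ is $E^2$ or $E^3$, and the statement is checked directly. If $a\geq9$, then \eqref{eq:plus} and \eqref{eq:sixth} give
\[
\m(A)\leq\frac{a(a+9)}{6(a+1)}\leq\frac{a+2}4=1+\frac{\gamma(A)-3}4.
\]

Finally, let $A=X^+$, where $X\neq E$ is a branch with root $u$. Write $T_v=AA'$, so that $T_u=XZ$ with $Z=(A')^+$. By \eqref{eq:plus}, both $\kappa(u)+\sigma(Z)$ and $\kappa(v)+\sigma(A)$ are equal to $2+\m(X)+\m(A')-\mu$. We apply \eqref{eq:kel} at $u$ and use $\m(X)=\gamma(A)\sigma(A)-1$ to get
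\[
1-\kappa(v)\geq\sigma(A)+t_1(X)=\frac{3(\m(A)-1)}{\gamma(A)-3}.
\]
This completes the proof of i).

Part i) excludes $C^+$, for which $\gamma=6$ and $\m=13/6$. Since $\gamma(A)-1$ is the product of the values of $\gamma$ for the branches directly below the root's neighbour, ii) follows by going through the values $\gamma(A)=2,\dots,10$ in turn.
\end{proof}

The last lemma concerns exchanges along the handle of a broom.

\begin{lem}\label{lem:broom}
Suppose that $T_v=A_1A_2B$, where $B=(E^j)^{+R}$ is a broom, $j\geq2$, and $\gamma(A_1),\gamma(A_2)>2^j$. Put $A=A_1A_2$ and
\[
s=\m(B)-\kappa(v)-\frac{R-1}2,\qquad \varepsilon=(R-2)\,\frac{\m(A)+(R-1)/2}{\gamma(A)+R-2}.
\]
Then
\[
t_{\lfloor j/2\rfloor}(A_1)+t_{\lceil j/2\rceil}(A_2)\ \geq\ s\ \geq\ \frac j2+\frac j{2(2^j-1)}+\frac{R-1}2-\varepsilon.
\]
\end{lem}

\begin{proof}
Note that $s=\mu-\m(A)-(R+1)/2$. Let $w$ be the centre of the star $E^j$, and let $H$ be the path from $v$ to $w$. With $B_1=E^{\lfloor j/2\rfloor}$ and $B_2=E^{\lceil j/2\rceil}$, the polynomial \eqref{eq:Q} is
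\[
Q=(x+\dots+x^R)\big(p_{A_1}-(1+x)^{\lfloor j/2\rfloor}\big)\big(p_{A_2}-(1+x)^{\lceil j/2\rceil}\big).
\]
Since $Q(1)>0$, we have $\M(Q)\geq\mu$, and this is the first inequality.

For the second, let $H$ be the last edge of this path, and use the four rooted trees $U=A^{+(R-1)}$, $\bullet$, $\bullet$ and $E^j$, in this order. Now $Q=x(p_U-1)(1-(1+x)^j)$ is negative at $1$, so
\[
\mu\geq1+\M(p_U-1)+\frac j2+\frac j{2(2^j-1)}.
\]
It only remains to observe that
\[
\M(p_U-1)=\frac{\gamma(A)(\m(A)+R-1)+(R-1)(R-2)/2}{\gamma(A)+R-2}=\m(A)+R-1-\varepsilon.\qedhere
\]
\end{proof}

\begin{thm}[cf.~\cite{Jiang}]\label{thm:tree}
Every exchange-extremal tree is a caterpillar.
\end{thm}

\begin{proof}
Call a vertex a \emph{fork} if at least three of its branches are different from $E$, and suppose that $T$ has a fork. Choose a fork $v$ and a branch $B\neq E$ at $v$ such that $g=\gamma(B)$ is as small as possible and, subject to this, $\m(B)$ is as large as possible. Write $T_v=A_1A_2B$, where each $A_i$ contains a branch different from $E$. We abbreviate $A=A_1A_2$, $\gamma_i=\gamma(A_i)$ and $\kappa=\kappa(v)$. Since $\gamma_i\geq g$, Lemma~\ref{lem:third} gives
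\begin{equation}\label{eq:A}
\gamma(A)\geq g^2\qquad\text{and}\qquad\frac{\m(A)}{\gamma(A)}\leq\frac{\gamma_1+\gamma_2}{3\gamma_1\gamma_2}\leq\frac2{3g}.
\end{equation}

\medskip
\emph{Step 1: $B$ is a broom.} By the minimality of $g$, no vertex of $B$ other than $v$ is a fork. So the vertices of $B$ that are not leaves of $T$ form a path $vu_1\dots u_R$. Suppose that some $u_r$ with $r<R$ is adjacent to a leaf, and take $r$ minimal. Then $T_{u_r}=DWZ$, where $D\neq E$ is the branch containing $u_{r+1}$, $W=A^{+r}$, and $Z$ is a positive power of $E$. With $a=\gamma(D)-1$, we have $g=\gamma(D)\gamma(Z)+r\geq2a+2+r$.

We know that $\kappa(u_r)<1-t_1(D)$ from \eqref{eq:kel}, and that $\sigma(Z)\leq1/2$. Moreover, $\m(D)+t_1(D)\geq2$. Indeed, this sum is $7/3$ for $D=C$, and otherwise $|D|\geq5$, so that $\m(D)\geq2$ by Lemma~\ref{lem:basic}. Therefore \eqref{eq:edge} yields
\[
\frac{\m(W)+1}{\gamma(W)}>\frac{\m(D)-\kappa(u_r)-\sigma(Z)}a>\frac1{2a}.
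\]
On the other hand, \eqref{eq:A} shows that
\[
\frac{\m(W)+1}{\gamma(W)}\leq\frac{\m(A)+r+1}{\gamma(A)}\leq\frac2{3g}+\frac{g-2a}{g^2}\leq\frac1{3a}+\frac1{8a}<\frac1{2a}.
\]
This contradiction proves that $B=(E^j)^{+R}$ for some $j$. Thus $g=2^j+R$ and
\[
\m(B)=\frac{2^j(R+j/2)+R(R-1)/2}{g}\leq R+\frac j2.
\]
By Lemma~\ref{lem:third}, we have $j\geq2$, and $R=1$ if $j=2$.

\medskip
\emph{Step 2: the indices of $A_1$ and $A_2$.} We claim that
\[
\sigma(A_i)\leq\sigma^*=\frac{\m(B)+1}{g+1}\leq\frac12\qquad(i=1,2).
\]
By Lemma~\ref{lem:basic}, it suffices to prove $\sigma(D)\leq\sigma^*$ for every branch $D\neq E$ of $A$. If $\gamma(D)>g$, this follows from \eqref{eq:edge} with $W=B$. If $\gamma(D)=g$, then $\sigma(D)\leq\sigma(B)$ by the choice of $B$, and $\sigma(B)\leq\sigma^*$ because $2\m(B)\leq g-1$.

\medskip
\emph{Step 3: the contradiction.} Let $s$ and $\varepsilon$ be as in Lemma~\ref{lem:broom}, and let $\Sigma=t_{\lfloor j/2\rfloor}(A_1)+t_{\lceil j/2\rceil}(A_2)$. By that lemma, $\Sigma\geq s$. We show that this is impossible. Observe that $\varepsilon<0$ for $R=1$ and $\varepsilon=0$ for $R=2$, while \eqref{eq:A} gives
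\[
\varepsilon\leq(R-2)\Big(\frac2{3g}+\frac{R-1}{2g^2}\Big)\leq\frac{7(R-2)}{6g}\qquad\text{for }R\geq3.
\]

\begin{itemize}
\item Let $j\geq5$. For $1\leq y<j$, Step 2 implies
\[
t_y(A_i)\leq\frac{2^y\sigma^*(\gamma_i-1)}{\gamma_i-2^y}\leq\frac{2^y\sigma^*(g-1)}{g-2^y}<\frac{\m(B)+1}{2^{j-y}-1}.
\]
Hence $\Sigma<(\frac13+\frac17)(R+\frac j2+1)=(20R+10j+20)/42$. As $49R\leq(R+14)(R+32)$, we have $\varepsilon\leq7R/(6(R+32))\leq(R+14)/42$. It follows that $s>(20R+21j-35)/42>\Sigma$.

\item Let $j\in\{3,4\}$ and $R\geq3$. Then $g\geq11$, so $\varepsilon\leq(R-2)/9$ and $s>j/2+8/9$. Since $\m(A_i)\leq\gamma_i/3$, we have
\[
t_1(A_i)\leq\frac{2\gamma_i-3}{3(\gamma_i-2)}\qquad\text{and}\qquad t_2(A_i)\leq\frac{4(\gamma_i-3)}{3(\gamma_i-4)},
\]
and both bounds are decreasing in $\gamma_i$. For $j=3$, this gives $\Sigma\leq\frac{19}{27}+\frac{32}{21}<\frac{43}{18}<s$. For $j=4$, we have $\gamma_i\geq19$ and thus $\Sigma\leq\frac{128}{45}<\frac{26}9<s$.

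\item Let $j=4$ and $R\leq2$. Then $\sigma^*$ is $\frac{65}{306}$ or $\frac{83}{342}$, hence less than $\frac14$. So $t_2(A_i)<1$, and $\Sigma<2<s$.

\item Let $j=3$ and $R\leq2$. By Step 2,
\[
t_1(A_1)\leq2\sigma^*\qquad\text{and}\qquad t_2(A_2)\leq4\sigma^*+\frac{4(3\sigma^*-1)}{\gamma_2-4}.
\]
If $R=2$, then $\sigma^*=\frac{39}{110}$ and $\gamma_2\geq10$, so $\Sigma\leq\frac{358}{165}<\frac{31}{14}\leq s$.

If $R=1$, then $\sigma^*=\frac{29}{90}<\frac13$, so $\frac{20}9-\kappa=s\leq\Sigma\leq\frac{29}{15}$. Thus $\kappa\geq\frac{13}{45}>\frac14$, and Lemma~\ref{lem:third} holds with $\theta=\frac14$. If $\gamma_i\geq11$, it gives $t_1(A_i)\leq\frac59$ and $t_2(A_i)\leq\frac87$. If $\gamma_i\leq10$, then $A_i$ is a single branch, because it contains a branch with $\gamma\geq9$. The branch $(E^3)^{+2}$ violates the bound with $\theta=\frac14$, so $A_i=(E^3)^+$. Here $t_1=\frac{31}{63}$ and $t_2=\frac{44}{45}$, and the same two bounds hold. Hence $\Sigma\leq\frac{107}{63}<\frac{12}7<s$.

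\item Let $j=2$ and $R=1$. Then $s=\frac85-\kappa>\frac43$. If $A_1=A_2=C$, then $T$ has ten vertices, $\mu=\frac{755}{143}$ and $\kappa=\frac{29}5-\mu>\frac12$, which is not possible. If $A_i\neq C$, then $\gamma_i\geq9$, and Lemma~\ref{lem:third} gives
\[
t_1(A_i)\leq2\theta+\frac{1-2\theta}{\gamma_i-2}\leq\frac{12\theta+1}7<\frac{11}{15}=t_1(C).
\]
Therefore $\Sigma\leq\frac{11}{15}+\frac{12\theta+1}7$. If $\theta=\frac14$, then $\Sigma\leq\frac{137}{105}<\frac43<s$. If $\theta>\frac14$, then $s=\frac35+3\theta$, and $s-\Sigma\geq\frac{9\theta}7-\frac{29}{105}>0$.
\end{itemize}
All cases lead to a contradiction, so $T$ has no fork.
\end{proof}

\subsection{Main result}

To dispose of larger blocks, we compare an exchange across the block with the deletion of some of its edges. The former bounds $\mu$ from below and the latter from above, and the two bounds turn out to be incompatible.

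\begin{thm}\label{thm:block}
For $n\geq5$, every optimal block graph of order $n$ is a caterpillar.
\end{thm}

\begin{proof}
Let $G$ be an optimal block graph of order $n\geq5$. The star of order $n$ shows that
\begin{equation}\label{eq:star}
\mu(G)\geq\frac{n+1}2-\frac{(n-1)^2}{2(2^{n-1}+n-1)}\geq\frac n2+\frac1{10}.
\end{equation}
Since $\mu(K_n)=\frac n2+\frac n{2(2^n-1)}\leq\frac n2+\frac5{62}$, the graph $G$ is not complete.

Suppose that $G$ has a block with vertices $v_1,\dots,v_q$, where $3\leq q\leq n-1$. Removing the edges of this block leaves components $F_1,\dots,F_q$, where $F_i$ is rooted at $v_i$. We choose the numbering in such a way that $F_2$ is non-trivial, and we set $W=F_3^+\cdots F_q^+$.

If the edges $v_1v_3,\dots,v_1v_q$ are deleted, the result is again a block graph. The connected sets that are lost are those that contain $v_1$ and at least one of $v_3,\dots,v_q$, but not $v_2$. Their generating polynomial is $xp_{F_1}(p_W-1)$. By \eqref{eq:sign} and Lemma~\ref{lem:basic},
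\begin{equation}\label{eq:delete}
\mu(G)\leq1+\m(F_1)+\m(W)+\sigma(W)\leq\frac32+\m(F_1)+\m(W).
\end{equation}

If $v_2$ is the only cut vertex in the block, then $F_1=\bullet$ and $W=E^{q-2}$. So \eqref{eq:delete} becomes $\mu(G)\leq(q+1)/2\leq n/2$, contrary to \eqref{eq:star}.

We may therefore assume that $F_1$ is non-trivial as well. Write $G=F_1v_1Hv_2F_2$. The triple $(H,v_1,v_2)$ is balanced with $\alpha=xp_W$, and $G$ is exchange-extremal by Lemma~\ref{lem:exchange}. For $(A_1,A_2,B_1,B_2)=(F_1,\bullet,\bullet,F_2)$, we get $Q=xp_W(p_{F_1}-1)(1-p_{F_2})$, which is negative at $1$. Hence
\[
\mu(G)\geq1+\m(W)+\m(F_1)+\sigma(F_1)+\m(F_2)+\sigma(F_2).
\]
As $\m(F_2)\geq1/2$ and both indices are positive, this contradicts \eqref{eq:delete}.

It follows that $G$ is a tree, and Lemma~\ref{lem:exchange} and Theorem~\ref{thm:tree} complete the proof.
\end{proof}

Every block-stable class contains all trees. So the conclusion of Theorem~\ref{thm:block} also holds for every block-stable class that consists of block graphs.

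\section{Arbitrary blocks}\label{sec:gen}

For an unrooted graph $G$, we write $\df(G)=|G|-\mu(G)$. The aim of this section is to find the asymptotic behaviour of the minimum of $\df(G)$. There are two ingredients. A graph with many connected sets cannot have a small value of $\df$, and a large graph with a small value of $\df$ must have many connected sets.

\subsection{An entropy bound}

Call a vertex of a rooted graph \emph{essential} if it is the root or if its degree is not $2$. The components that remain when the essential vertices are removed are paths, and we call them \emph{threads}. We need the following theorem.

\begin{thm}[\cite{BK}]\label{thm:BK}
A connected graph of order at least $2$ with $k$ vertices whose degree is not $2$ has a spanning tree with at least $(k-2)/4+2$ leaves.
\end{thm}

Spanning trees with many leaves were also used by Haslegrave \cite{Has2} to bound $\mu$ away from the order. The additional point in the next lemma is that a whole thread can be treated like a single vertex, which leads to a bound that does not involve the order.

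\begin{lem}\label{lem:entropy}
Let $A$ be a non-trivial rooted graph, let $h=\log\gamma(A)$, and let $S$ be a uniformly random connected set containing the root.
\begin{itemize}
\item[i)] The total number of essential vertices and threads is at most $9h$.
\item[ii)] If $P$ is a thread with $L$ vertices, then the expectation of $|P\setminus S|$ is at least $\frac{L+2}3\Pr(P\not\subseteq S)$.
\item[iii)] We have $\df(A)\geq\frac{35}{264}h$.
\end{itemize}
\end{lem}

\begin{proof}
Let $k$ be the number of essential vertices and $\tau$ the number of threads. By Theorem~\ref{thm:BK}, there is a spanning tree with at least $(k+1)/4$ leaves other than the root. Any subset of these can be deleted, so $h\geq(k+1)/4$. Next, regard each thread as an edge between essential vertices. This gives a connected multigraph with $k$ vertices, and at least $\tau-k+1$ threads lie outside a fixed spanning tree of it. Any collection of these threads can be deleted, so $h\geq\tau-k+1$. Together, the two inequalities yield $k+\tau\leq9h$.

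For ii), condition on $P\not\subseteq S$ and on the set $S\setminus P$, which is then connected. The set $P\setminus S$ is a subpath of $P$. Consider the outside neighbours of the two ends of $P$. If both are in $S$, then $P\setminus S$ is uniformly distributed over all subpaths. If one is in $S$, it is uniformly distributed over the subpaths containing the opposite end. If neither is, it equals $P$. The mean orders in these three cases are $(L+2)/3$, $(L+1)/2$ and $L$, and ii) follows.

For iii), we partition the vertices into the threads and the single essential vertices. Let $P$ be one of these parts, with $L$ vertices. Put $q=\Pr(P\not\subseteq S)$, and let $d_P$ be the expectation of $|P\setminus S|$. Then $d_P\geq q(L+2)/3$, where equality is trivial for an essential vertex. Let $\eta(q)$ be the binary entropy function, and recall that $\eta(q)+q\log a\leq\log(1+a)$ for all $a>0$. The entropy of $S\cap P$ is at most
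\[
\eta(q)+q\log\binom{L+1}2\leq2q(L+2)+\log\Big(1+\binom{L+1}24^{-L-2}\Big)\leq6d_P+\log\frac{65}{64}.
\]
The entropy of $S$ is $h$, and $\log\frac{65}{64}<\frac1{44}$. By subadditivity and i), we obtain $h\leq6\df(A)+\frac9{44}h$, which is iii).
\end{proof}

In particular, the constant defined in \eqref{eq:c} satisfies
\begin{equation}\label{eq:clower}
c(\G)\geq\frac{35}{66}>0.53.
\end{equation}
The rooted edge $E$ shows that $c(\G)\leq2$.

\subsection{Main result}

The construction in the following proof generalises the batons, or double brooms, of \cite{Jamison,MO}, which are obtained for $A=E$.

\begin{thm}\label{thm:asym}
Let $\G$ be a block-stable class, and let $G$ be an optimal graph of order $n$ in $\G$. As $n\to\infty$,
\[
\mu(G)=n-(c(\G)+o(1))\log n\qquad\text{and}\qquad\Phi_G(1)=n^{4+o(1)}.
\]
\end{thm}

\begin{proof}
Put $d=\df(G)$ and $N=\Phi_G(1)$. Fix a non-trivial rooted graph $A$ in $\G$, and let $t=\lceil2\log n/\log\gamma(A)\rceil$. The product $F=A^t$ has $O(\log n)$ vertices, and $\gamma(F)\geq n^2$. Join the roots of two copies of $F$ by a path in such a way that the resulting graph has order $n$. This graph belongs to $\G$. It has $\gamma(F)^2$ connected sets that contain both roots, and they miss $2t\df(A)$ vertices on average. There are at most $2n\gamma(F)+n^2+2t2^{|A|}$ other connected sets, each of which misses fewer than $n$ vertices. Hence
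\[
d\leq2t\df(A)+2+o(1)=\frac{4\df(A)}{\log\gamma(A)}\log n+O(1).
\]
Since $A$ is arbitrary, $d\leq(c(\G)+o(1))\log n$.

For the lower bound, note that some vertex $v$ is missing from at most $dN/n$ connected sets. Therefore
\begin{equation}\label{eq:root}
\gamma(G_v)=(1-o(1))N\qquad\text{and}\qquad\df(G_v)\leq\frac d{1-d/n}=d+o(1).
\end{equation}
By parts i) and iii) of Lemma~\ref{lem:entropy}, $G_v$ has $O(\log n)$ essential vertices and threads.

Let $P$ be any thread with $L$ vertices, and let $a$ be the outside neighbour of one of its ends. A connected set of $G$ that contains $a$ and avoids $P$ can be extended by the first $0,1,\dots,L-1$ vertices of $P$. The resulting sets miss at least $L^2/2$ vertices in total, and different starting sets give different extensions. All connected sets together miss $dN$ vertices, so
\begin{equation}\label{eq:side}
\#\{S\text{ connected}:a\in S,\ S\cap P=\emptyset\}\leq\frac{2dN}{L^2}.
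\end{equation}
In particular, the right side is at least $1$.

Now take $P$ to be a longest thread, so that $L=\Omega(n/\log n)$. By \eqref{eq:root} and Lemma~\ref{lem:entropy} ii), all but $o(N)$ connected sets contain $P$. If $S$ is such a set, then $S\setminus P$ is the union of two sets, one for each end of $P$, each of which is either empty or counted in \eqref{eq:side}. Thus
\[
(1-o(1))N\leq\Big(\frac{4dN}{L^2}\Big)^2,\qquad\text{and so}\qquad\log N\geq4\log n-O(\log\log n).
\]
Finally, \eqref{eq:root} and the definition of $c(\G)$ give $d\geq\frac14c(\G)\log N-o(1)$. Since $c(\G)>0$, comparing this with the upper bound on $d$ proves both statements.
\end{proof}

It remains to decide when the constant is equal to $2$.

\begin{thm}\label{thm:dich}
If the block-stable class $\G$ only contains block graphs, then $c(\G)=2$. Otherwise $c(\G)<2$, and no optimal graph of sufficiently large order in $\G$ is a block graph.
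\end{thm}

\begin{proof}
The first statement follows from Lemma~\ref{lem:basic}. Suppose that $\G$ permits a non-complete block $K$, and let $Z$ be a minimum vertex cut of $K$. Then $z=|Z|\geq2$, and each vertex of $Z$ has a neighbour in every component of $K-Z$. So for $Y\subseteq Z$, the set $(V(K)\setminus Z)\cup Y$ is connected if and only if $Y\neq\emptyset$.

Let $A_j$ be obtained from $K$ by attaching $j$ leaves to each of the $q$ vertices outside $Z$, and root it at one of these $q$ vertices. There are $(2^z-1)2^{jq}$ connected sets that contain all $q$ of them. On average, they miss
\[
\frac{jq}2+\frac z2-\frac z{2(2^z-1)}
\]
vertices. There are $O(2^{j(q-1)})$ other connected sets containing the root, and each of them misses $O(j)$ vertices. Consequently,
\[
\lim_{j\to\infty}\big(2\df(A_j)-\log\gamma(A_j)\big)=\log\Big(1+\frac1{2^z-1}\Big)-\frac z{2^z-1}.
\]
This is negative because $\log(1+u)<2u$ for $u>0$. Hence $c(\G)<2$. The last assertion follows if we apply Theorem~\ref{thm:asym} to $\G$ and to the class of all block graphs.
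\end{proof}

\subsection{A long induced path}

Although optimal graphs need not be caterpillars, they retain a long spine. We use the following case of Shearer's inequality \cite{CGFS}. If a finite set of quadruples $(s_0,s_1,s_2,s_3)$ is projected in three ways, by omitting $s_1$, $s_2$ or $s_3$, then the square of its cardinality is at most the product of the cardinalities of the three images.

\begin{thm}\label{thm:path}
Let $\G$ be a block-stable class. Every optimal graph of order $n$ in $\G$ has an induced path that contains all but at most $n^{2/3+o(1)}$ vertices.
\end{thm}

\begin{proof}
Let $G$, $d$, $N$ and $v$ be as in the proof of Theorem~\ref{thm:asym}, and fix $\beta>0$. Call a thread of $G_v$ \emph{long} if it has at least $\ell=n^{2/3+\beta}$ vertices. Only $O(\ell\log n)$ vertices lie outside the long threads. So it suffices to show that, for large $n$, some induced path contains all long threads.

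By \eqref{eq:root} and Lemma~\ref{lem:entropy} ii), all but $o(N)$ connected sets $S$ contain every long thread. If a long thread $P$ lies on a cycle of $G[S]$, then any subpath of $P$ can be deleted from $S$. The resulting connected sets determine $S$, and they miss at least $\ell^3/6$ vertices in total. For each $P$, this situation therefore occurs for at most $6dN/\ell^3$ sets $S$. So for all but $o(N)$ connected sets $S$, the long threads are contained in $S$ and remain intact in the tree that is obtained by contracting all cycles of $G[S]$.

Suppose that they do not lie on a common path of this tree. Then the smallest subtree containing them has at least three leaves. Hence there are long threads $P_1,P_2,P_3$ such that, for each $i$, the other two lie in the same component $S^{(i)}$ of $G[S]-P_i$. Let $S_i=S\setminus(S^{(i)}\cup P_i)$ be the part of $S$ beyond $P_i$, and let $S_0$ be the set of vertices of $S$ that belong to none of the $P_i$ and none of $S_1,S_2,S_3$.

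Fix the three threads and the ends at which the sets $S^{(i)}$ are attached to them, and let $N'$ be the number of sets $S$ of this type. The quadruple $(S_0,S_1,S_2,S_3)$ determines $S$, while $S^{(i)}$ determines all entries of the quadruple except for $S_i$. By \eqref{eq:side}, there are at most $2dN/\ell^2$ possibilities for $S^{(i)}$. Shearer's inequality gives $(N')^2\leq(2dN/\ell^2)^3$. Since $N=n^{4+o(1)}$, we obtain
\[
\frac{N'}N\leq\frac{(2d)^{3/2}N^{1/2}}{\ell^3}=n^{-3\beta+o(1)}.
\]
There are only $O(\log^3n)$ types. So for large $n$, there is a set $S$ for which the long threads do lie on a common path of the tree. A shortest path in $G[S]$ between the two outermost vertices of these threads is induced and contains all of them.
\end{proof}

Theorems~\ref{thm:block}, \ref{thm:asym}, \ref{thm:dich} and \ref{thm:path}, together with \eqref{eq:clower}, make up the theorem stated in the introduction.

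\subsection{Applications}

An explicit upper bound on $c(\G)$ can be obtained from a chain of blocks.

\begin{prop}\label{prop:hex}
If the block-stable class $\G$ contains the cycle of length $6$, then
\[
c(\G)\leq\frac{32}{7\log7}<1.63.
\]
\end{prop}

\begin{proof}
Let $A$ be a chain of $t$ hexagons in which $z_{i-1}$ and $z_i$ are opposite vertices of the $i$-th hexagon, and root it at $z_0$. A hexagon has $7$ connected sets that contain two given opposite vertices, and they miss $8$ vertices in total. So $7^t$ connected sets of $A$ contain $z_0$ and $z_t$, and they miss $8t/7$ vertices on average. For $i<t$, there are $9\cdot7^i$ connected sets that contain $z_0$ and $z_i$ but not $z_{i+1}$, and they miss at most $8i/7+5(t-i)$ vertices on average. Thus $\gamma(A)\geq7^t$ and
\[
\df(A)\leq\frac{8t}7+45\sum_{i<t}(t-i)7^{i-t}=\frac{8t}7+O(1).
\]
Now let $t\to\infty$.
\end{proof}

Let us finish with the consequences for some familiar classes.
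\begin{itemize}
\item For block graphs of order $n\geq5$, the optimal graphs are exactly the optimal trees. By \cite{CWW}, the maximum is therefore $n-2\log n+O(1)$.

\item For the class of all connected graphs, the maximum is $n-(c+o(1))\log n$ with $0.53<c<1.63$. For large $n$, an optimal graph exceeds every tree of the same order by more than $0.37\log n$. It contains a non-complete block, but it has only $O(\log n)$ vertices whose degree is not $2$, as we saw in the proof of Theorem~\ref{thm:asym}.

\item The same statements hold, with constants that may depend on the class but lie in the same interval, for planar graphs, outerplanar graphs, bipartite graphs and cacti. All of these classes are block-stable and contain the hexagon.

\item Chordal graphs form a block-stable class that contains $K_4$ with one edge removed. By Theorem~\ref{thm:dich}, the conjecture of \cite{BKMO} fails for all large $n$ if block graphs are replaced by chordal graphs, and even if this single graph is added to the list of permitted blocks.
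\end{itemize}

\end{document}
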